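# On the small singular values of Hatano–Nelson matrices and the gap of the disordered Kitaev chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider tridiagonal matrices with unequal constant off-diagonals and an i.i.d. diagonal. Their singular values are the quasiparticle energies of the disordered Kitaev chain, and they determine the pseudospectra of the Hatano–Nelson model. In the topological Griffiths phase we show, for every bounded non-degenerate law of the disorder, that the integrated density of states is asymptotic to $C E^{\alpha}$, that the lowest bulk energies converge to a Poisson process, and that the gap has a Weibull limit law. This proves predictions of Motrunich, Damle and Huse and of Brouwer, Duckheim, Romito and von Oppen. The same results hold in the trivial phase near the transition. For laws with a bounded density we treat the trivial phase for all $\alpha\neq1$, and the exponent becomes $\min(\alpha,1)$. For the Hatano–Nelson model we obtain Fréchet's law for the norm of the resolvent. The proofs use a spectral gap on Hölder functions and the fact that each cluster of large entries of the Green kernel carries a single large singular value.

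## 1 Introduction

Let $(v_k)_{k\in\mathbb Z}$ be i.i.d. real random variables, bounded and non-constant, with law $\mu$. We fix $z\in\mathbb C$ and a real number $b$ with $0<|b|<1$. We write $q_k=z-v_k$, $\beta=|b|^{1/2}$, and we consider the operator

$$(Au)_k=u_{k+1}-q_ku_k+b\,u_{k-1}.$$

Let $A_n$ be its restriction to $[1,n]$, with singular values $\sigma_1\le\sigma_2\le\dots\le\sigma_n$. By the ergodic theorem their empirical distribution has a deterministic limit, whose distribution function is denoted by $N$. Our goal is the behaviour of $N$ near zero and the limit law of the first $\sigma_i$.

This question has two origins. The Kitaev chain [20] is the Hamiltonian

$$\sum_k\big(t\,c_k^\dagger c_{k+1}+\Delta\,c_k^\dagger c_{k+1}^\dagger+\text{h.c.}\big)+\sum_k\epsilon_k\,c_k^\dagger c_k ,\qquad t,\Delta>0,\quad t\ne\Delta .$$

It is equivalent to the anisotropic XY chain in a transverse field. Its quasiparticle energies are the numbers $(t+\Delta)\sigma_i$, with $b=(t-\Delta)/(t+\Delta)$, $v_k=\epsilon_k/(t+\Delta)$ and $z=0$. On the other hand, for $b=e^{-2g}$, the matrix $A_n+z$ is a multiple of the Hatano–Nelson matrix [14] with open boundary conditions, and $\sigma_1^{-1}$ is the norm of its resolvent at $z$.

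Let $\gamma$ be the top Lyapunov exponent of the products $S_n=M_n\cdots M_1$, where

$$M_k=M(q_k)=\begin{pmatrix}q_k&-b\\1&0\end{pmatrix}.$$

The Kitaev chain is in the topological phase if $\gamma<0$ and in the trivial phase if $\gamma>0$. For the Hatano–Nelson model, $\{\gamma=0\}$ is the curve which carries the complex eigenvalues of the periodic matrices [11].

Using rare region arguments and a renormalization scheme, Motrunich, Damle and Huse [23] predicted a power law for $N$, with a continuously varying exponent, on both sides of the transition. In a continuum approximation at weak disorder, Brouwer, Duckheim, Romito and von Oppen [4] found a law of the form $\exp(-cnE^\alpha)$ for the bulk gap in the topological phase. Similar extreme value laws were proposed for other Griffiths phases in [17]. For bidiagonal matrices, Trefethen, Contedini and Embree [24] proved that the resolvent norm tends to infinity subexponentially in a region outside the curve. They reported the same behaviour for Hatano–Nelson matrices, and their theorem does not give a rate.

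The closest rigorous results that we know concern random hopping and Su–Schrieffer–Heeger chains. These correspond to $b=0$, and their zero energy transfer matrices commute. For such chains, Dorsch and Schulz-Baldes [8] proved $N(E)=O(E^{\alpha-\delta})$, and the exponent is studied further by De Moor, Sadel and Schulz-Baldes [7]. For $b\neq0$, Chapman and Stolz [6] proved localization away from the energy zero. The recent paper [9] deals with large deviations of the edge mode rather than with the bulk gap.

In order to describe our results, we define for $s\ge0$

$$\kappa(s)=\lim_{n\to\infty}\big(\mathbb E\|S_n\|^s\big)^{1/n}\ \text{ if }\gamma<0,\qquad 
\kappa(s)=\lim_{n\to\infty}\Big(\sup_{x\in\operatorname{supp}\nu}\mathbb E|S_nx|^{-s}\Big)^{1/n}\ \text{ if }\gamma>0 .$$

Here $\nu$ is the Furstenberg measure, and lines are represented by unit vectors. We set $\alpha=\sup\{s:\kappa(s)<1\}$. The Griffiths regime corresponds to $\alpha<\infty$.

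If $\gamma<0$ and $\alpha<\infty$, we show, with no further hypothesis on $\mu$, that for some $C_*>0$

$$N(E)\sim C_*E^\alpha\quad(E\to0),\qquad \lim_{n\to\infty}\mathbb P\{n^{1/\alpha}\sigma_2>x\}=\exp(-C_*x^\alpha).$$

More precisely, the points $n^{1/\alpha}\sigma_i$, $i\ge2$, converge to a Poisson process, while $\sigma_1$ is the exponentially small Majorana splitting. The two-valued potential considered in [23] is included.

If $\gamma>0$ and $\alpha<\infty$, the same statements hold with $\sigma_1$ in place of $\sigma_2$ in three cases:

- at every non-real $z$, if $b>0$;
- at real $z$ near the transition, for every $\mu$;
- at real $z$, if $\mu$ has a bounded density and $\alpha<1$.

The first case gives Fréchet's law for the Hatano–Nelson resolvent, at the scale $n^{1/\alpha}$. In the last case the restriction $\alpha<1$ cannot be dropped. For $\alpha>1$ we prove a Poisson limit at the scale $1/n$, with an explicit intensity.

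We do not treat the critical point $\gamma=0$. In the trivial phase we also leave open the borderline value $\alpha=1$ and, at real $z$, general singular laws far from the transition.

The small singular values of $A_n$ correspond to the large singular values of a Green kernel $G$. Its large entries appear in clusters, and we show that each cluster is nearly of rank one. A telescoping sum counts each cluster exactly once, and the Mellin transform of this count is given by the resolvent of a transfer operator.

Several tools are borrowed. The exponent $\alpha$ is that of Kesten [18]. Spectral gaps on Hölder functions were developed by Guivarc'h and Le Page [12], [13] to obtain tails and extremes of matrix recursions without density assumptions. The comparison of a recursion with its linear part is Goldie's [10], and for the use of Landau's theorem to prove positivity of the constant see [5]. Fractional moments come from [1], and the scheme of independent blocks and rank one perturbations from [22].

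Section 2 introduces the Green kernel and bounds its large entries. Section 3 proves the spectral gap and computes the intensity of the clusters. The results are stated and proved in Section 4, except for one estimate in the case $\alpha>1$, which occupies Section 5. Section 6 verifies the regularity condition used for $\gamma>0$.

## 2 The Green kernel and its large entries

The constants $C,c>0$ and $\theta\in(0,1)$ may change from line to line. We denote by $\mathcal F_k$ the $\sigma$-field generated by $(v_i)_{i\le k}$, and by $e_1,e_2$ the canonical basis of $\mathbb C^2$. We write $M_{j,k}=M_k\cdots M_{j+1}$, with $M_{k,k}=I$. The singular values of a matrix $B$, in decreasing order, are $\tau_1(B)\ge\tau_2(B)\ge\cdots$.

### 2.1 *The exponent $\alpha$ and the hypotheses*

Let $\Gamma$ be the semigroup generated by the support of $M_1$. For $q\ne q'$, the matrices $M(q)M(q')^{-1}$ and $M(q')^{-1}M(q)$ are non-trivial unipotents with different fixed lines. Hence $\Gamma$ preserves no finite set of lines, and it is unbounded modulo scalars. The following facts are then classical (see [3] and, for complex matrices, [2], Chapters 4 and 14).

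- $\Gamma$ contains a proximal element, that is, one with eigenvalues of different moduli. Also $\gamma>\log\beta$.
- There is a unique stationary measure $\nu$ on the projective line. It has no atom, and its support is $\Gamma$-invariant.
- $n^{-1}\mathbb E\log|S_nx|\to\gamma$ uniformly on unit vectors, and $n^{-1}\log|e_1^*S_ne_1|\to\gamma$ in probability.

Assume $\gamma\neq0$. The function $\log\kappa$ is convex and vanishes at $0$. By the last fact it is negative for small $s>0$. Hence $\alpha>0$ and $\kappa<1$ on $(0,\alpha)$. If $\alpha<\infty$, then $\kappa(\alpha)=1$ and $\kappa>1$ beyond $\alpha$. By repeating words close to a fixed one, we see that $\alpha<\infty$ as soon as $\Gamma$ has an element with spectral radius $>1$ (if $\gamma<0$) or $<1$ (if $\gamma>0$).

If $Au=0$, the vectors $U_k=(u_{k+1},u_k)^T$ satisfy $U_k=M_kU_{k-1}$. By Oseledets' theorem there are two independent solutions $u^\pm$, unique up to scalars, such that

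$$\lim_{k\to-\infty}k^{-1}\log|U_k^-|=\gamma,\qquad \lim_{k\to+\infty}k^{-1}\log|U^+_k|=\log|b|-\gamma .$$

Let $x_k$ be a unit vector proportional to $U_k^-$, and $y_k$ a unit row vector proportional to $(u_k^+,-u^+_{k+1})$. The line of $x_k$ is $\mathcal F_k$-measurable and has law $\nu$. The line of $y_k$ depends only on $(v_i)_{i>k}$, and its law also has no atom. In particular $u_k^\pm\neq0$ almost surely. Moreover $y_kM_k$ is proportional to $y_{k-1}$.

We will work under one of the following hypotheses.

**(T)** $\gamma<0$ and $\alpha<\infty$.

**(R)** $\gamma>0$, $\alpha<\infty$, and there exists $\alpha_1>\alpha$ such that

$$\kappa(\alpha_1)<\beta^{\alpha-\alpha_1},\qquad \sup_{x\in\operatorname{supp}\nu}\mathbb E|y_0x|^{-\alpha_1}<\infty .$$

**(S)** $\gamma>0$, $z$ is real, $\mu$ has a bounded density $f$, and $1<\alpha\le\infty$.

We put $\alpha_*=\alpha$ when working under (T) or (R), and $\alpha_*=1$ when working under (S). Proposition 6.1 shows that (R) holds in the three cases listed in the introduction. Lemma 6.2 shows that, for real $z$ and a bounded density,

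$$\mathbb P\{|y_0x|<h\}\le Ch\qquad\text{for all real unit vectors }x\text{ and all }h>0. \tag{2.1}$$

### 2.2 *The Green kernel*

If $\gamma<0$, we set $G(k,j)=e_2^*M_{j,k}e_1$ for $k\ge j$ and $G(k,j)=0$ for $k\le j$. For $j\le k$ we write $K(j,k)=|G(k,j)|$.

If $\gamma>0$, we set

$$G(j,k)=\frac{u^-_{j\wedge k}\,u^+_{j\vee k}}{D_k},\qquad D_k=u_k^-u^+_{k+1}-u^-_{k+1}u_k^+=b^kD_0. \tag{2.2}$$

Then $G(k,j)=b^{k-j}G(j,k)$. For $j\le k$ we write $K(j,k)=|G(j,k)|$, so that

$$K(j,k)=\frac{|e_2^*x_j|\,|y_ke_1|}{|y_kM_{j,k}x_j|}\le p_{j,k}\,a_k,\qquad p_{j,k}=|M_{j,k}x_j|^{-1},\quad a_k=|y_kx_k|^{-1}. \tag{2.3}$$

In both cases, substitution in the recursion gives $AG=GA=I$ entrywise.

**Lemma 2.1.** *Assume (T), (R) or (S), and let $0<s<\alpha_*$. Then, for $j\le k$,*

$$\mathbb E\big(K(j,k)^s\mid\mathcal F_j\big)\le C\theta^{k-j}.$$

*In particular $\mathbb E|G(j,k)|^s\le C\theta^{|j-k|}$ for all $j,k$.*

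**Proof.** Under (T) we have $K(j,k)\le\|M_{j,k}\|$ and $\kappa(s)<1$. Otherwise we use (2.3). The variable $p_{j,k}$ is $\mathcal F_k$-measurable, and $\mathbb E(a_k^s\mid\mathcal F_k)\le C$ by (R) or (2.1). Finally $\mathbb E(p_{j,k}^s\mid\mathcal F_j)\le C\theta^{k-j}$, since $\kappa(s)<1$. $\square$

### 2.3 *Anticlustering of large entries*

The entries of $G$ whose moduli are the numbers $K(j,k)$ will be called *principal*. They are indexed by the intervals $[j,k]$. The next proposition says that large entries are principal, and that nearby large entries belong to overlapping intervals.

**Proposition 2.2.** *Assume (T) or (R). There exists $\delta\in(0,1/2)$ such that, for $t\ge1$ and $j\le k\le j'\le k'$,*

$$\mathbb P\{K(j,k)>t^{1-\delta},\ K(j',k')>t^{1-\delta}\}\le Ct^{-\alpha-\delta}.$$

*Moreover each non-principal entry exceeds $t^{1-\delta}$ in modulus with probability at most $Ct^{-\alpha-\delta}$.*

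**Proof.** Let $s<\alpha$. Under (T) the two variables are independent, which gives the bound $Ct^{-2s(1-\delta)}$. The non-principal entries vanish.

Under (R) we distinguish two cases. If $a_k\le t^{1/2}$, then $p_{j,k}>t^{1/2-\delta}$. Conditioning on $\mathcal F_{j'}$ and using Lemma 2.1, we get the bound $Ct^{-s(3/2-2\delta)}$. For the other case, Markov's inequality gives

$$\mathbb P\{p_{j,k}a_k>t^{1-\delta},\ a_k>t^{1/2}\}\le t^{-s(1-\delta)-(\alpha_1-s)/2}\,\mathbb E\big(p_{j,k}^sa_k^{\alpha_1}\big),$$

and the last expectation is bounded by (R).

Next, by continuity of $\kappa$, there exists $\alpha_2\in(\alpha,\alpha_1)$ with $|b|^{\alpha_2}\kappa(\alpha_2)<1$. The non-principal entries have modulus $|b|^{k-j}K(j,k)$, hence bounded moments of order $\alpha_2$. This gives the bound $Ct^{-\alpha_2(1-\delta)}$.

For $s=\alpha$ and $\delta=0$, all these exponents of $1/t$ are larger than $\alpha$. It suffices to take $s$ close to $\alpha$ and $\delta$ small. $\square$

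## 3 A spectral gap property and the intensity of clusters

In this section we assume (T) or (R).

### 3.1 *Spectral gap property*

Under (T), we let $\iota=1$, and $X$ is the set of non-negative Hermitian $2\times2$ matrices of trace one. Under (R), we let $\iota=-1$ and $X=\{xx^*:x\in\operatorname{supp}\nu\}$. A line is identified with the corresponding projection $xx^*$. We endow $X$ with the Hilbert–Schmidt distance $d$, and we write

$$\rho(g,\xi)=(\operatorname{tr}g\xi g^*)^{1/2},\qquad g\cdot\xi=\frac{g\xi g^*}{\rho(g,\xi)^2},\qquad P_s\varphi(\xi)=\mathbb E\big[\rho(M_1,\xi)^{\iota s}\varphi(M_1\cdot\xi)\big].$$

For $s\ge0$ we have $\kappa(s)=\lim_n|P_s^n1|_\infty^{1/n}=\inf_n|P_s^n1|_\infty^{1/n}$.

Let $\mathcal H$ be the space of $\eta$-Hölder functions on $X$, with norm $\|\varphi\|=|\varphi|_\infty+[\varphi]_\eta$. The operators $P_s$, $s\in\mathbb C$, form a holomorphic family on $\mathcal H$. For all small $\eta>0$ we have

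$$|b|^\eta\,\kappa(\alpha-2\iota\eta)<1. \tag{3.1}$$

This is clear under (T). Under (R) it follows from the convexity of $\log\kappa$ on $[\alpha,\alpha_1]$. We take $\eta\le\min(1,\alpha/4)$, small enough for (3.1) and for Lemma 3.4 below.

**Theorem 3.1.** *a) The number $1$ is an isolated simple eigenvalue of $P_\alpha$. Its spectral projection is $\varphi\mapsto\pi(\varphi)h$, where $h>0$ and $\pi$ is a positive measure which is not concentrated at one point.*

*b) If $\operatorname{Re}s=\alpha$ and $s\neq\alpha$, then $I-P_s$ is invertible on $\mathcal H$.*

*c) The derivative $\kappa'(\alpha)$ exists and is positive, and*

$$(I-P_s)^{-1}-\frac{\pi(\cdot)\,h}{\kappa'(\alpha)(\alpha-s)}$$

*is holomorphic near $\alpha$. For real $s$ near $\alpha$ we have $\inf_XP_s^n1\ge c\,\kappa(s)^n$.*

**Proof.** We begin with a Doeblin–Fortet inequality. Write $\rho=\rho(g,\xi)$ and $\rho'=\rho(g,\xi')$. Then

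$$d(g\cdot\xi,g\cdot\xi')\le C\,\frac{\|g\|^2|\det g|}{\rho^2\rho'^2}\,d(\xi,\xi')\ \text{ under (T)},\qquad d(g\cdot\xi,g\cdot\xi')=\frac{|\det g|}{\rho\rho'}\,d(\xi,\xi')\ \text{ under (R)}. \tag{3.2}$$

The first formula holds because $d(\xi,\xi')$ is comparable to $|\xi\wedge\xi'|$, and the exterior square of the linear map $\xi\mapsto g\xi g^*$ has norm $\|g\|^2|\det g|$. The second holds because $d(xx^*,x'x'^*)=\sqrt2\,|\det(x,x')|$.

It follows that $\min(\rho^{\iota\alpha},\rho'^{\iota\alpha})\,d(g\cdot\xi,g\cdot\xi')^\eta$ is bounded by $C|\det g|^\eta d(\xi,\xi')^\eta$ times

$$\|g\|^{\alpha-2\eta}\ \text{ under (T)},\qquad \rho^{-\alpha-2\eta}+\rho'^{-\alpha-2\eta}\ \text{ under (R)}.$$

We take $g=S_n$. In the difference $P^n_s\varphi(\xi)-P_s^n\varphi(\xi')$, we attach the smaller of the two weights to the increment of $\varphi$. The increment of the weight is at most $C_{n,s}d(\xi,\xi')$. Using (3.1) we get, for $\operatorname{Re}s=\alpha$,

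$$[P_s^n\varphi]_\eta\le C\theta^n[\varphi]_\eta+C_{n,s}|\varphi|_\infty .$$

The unit ball of $\mathcal H$ is compact for $|\cdot|_\infty$. By Hennion's theorem [15], such an inequality then implies that the essential spectral radius of $P_s$ is at most $\theta$. The eigenvalues of $P_s$ have modulus at most $\kappa(\alpha)=1$.

a) For $\lambda>1$, the function $(\lambda-P_\alpha)^{-1}1=\sum_n\lambda^{-n-1}P_\alpha^n1$ is non-negative. It has a pole at $\lambda=1$. Otherwise $\sum_n P^n_\alpha1$ would converge to a continuous function, uniformly by Dini's theorem, whereas $|P_\alpha^n1|_\infty\ge1$. The leading Laurent coefficient $h$ satisfies $h\ge0$, $h\ne0$ and $P_\alpha h=h$.

We claim that a non-negative $\varphi\in\mathcal H$ with $P_\alpha\varphi=\varphi$, which vanishes at one point, vanishes everywhere. Its zero set is $\Gamma$-invariant. No point of $X$ is fixed by $\Gamma$, since $\Gamma$ fixes no line and a proximal element fixes no positive definite $\xi$. Hence the zero set contains two points $\xi_1\neq\xi_2$.

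The matrix $\xi_1+\xi_2$ is positive definite, so $\max_i\rho(g,\xi_i)\ge c\|g\|$ for all $g$. By (3.2),

$$\min_id(g\cdot\xi,g\cdot\xi_i)\le C|\det g|\,\rho(g,\xi)^{-2}.$$

Since $\varphi(S_n\cdot\xi_i)=0$, we obtain

$$\varphi(\xi)=P_\alpha^n\varphi(\xi)\le C|b|^{\eta n}\,\mathbb E\rho(S_n,\xi)^{\iota\alpha-2\eta}.$$

This tends to zero by (3.1), which proves the claim.

In particular $h>0$. If $\varphi$ is real and $P_\alpha\varphi=\varphi$, the claim applied to $(\max\varphi/h)h-\varphi$ shows that $\varphi$ is a multiple of $h$. Since $h>0$, the powers $P_\alpha^n$ are bounded for $|\cdot|_\infty$, so there is no Jordan block. The projection is the limit of the positive operators $(\lambda-1)(\lambda-P_\alpha)^{-1}$, hence $\pi$ is a positive measure. Its support is $\Gamma$-invariant, so it is not a point.

b) Let $s=\alpha+i\tau$ with $\tau\ne0$, and suppose $P_s(h\varphi)=h\varphi$ with $|\varphi|_\infty=1$. By strict convexity of the disc, the closed set $X_0=\{|\varphi|=1\}$ is $\Gamma$-invariant, and

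$$\varphi(\xi)=\rho(g,\xi)^{i\iota\tau}\varphi(g\cdot\xi)\qquad(\xi\in X_0,\ g\in\Gamma). \tag{3.3}$$

Fix a proximal $g\in\Gamma$, with attracting line $x^+$ and dominant left eigenvector $y$. We have $g^n\cdot\xi\to x^+$ for all $\xi\in X$ but at most one. Hence $X_0$ contains $x^+$, and therefore infinitely many lines.

Applying (3.3) to $g^n$ and letting $n\to\infty$, we find a constant $c_0\neq0$ such that $\varphi(x)=c_0|yx|^{i\iota\tau}$ for all lines $x\in X_0$ with $yx\ne0$. The orbit of the line of $y$ is infinite. So we can choose $g_0\in\Gamma$ such that $y'=yg_0$ is not proportional to $y$ and $y'x^+\ne0$. Then (3.3) for $g_0$ gives $|y'x/yx|^{i\tau}=1$ for all lines $x\in X_0$ with $yx\neq0$ and $y'x\ne0$.

Take a line $x\in X_0$ which is not an eigenline of $g$. We have

$$\frac{y'g^nx}{yg^nx}=c_1+c_2w^n,\qquad c_1c_2\ne0,\quad 0<|w|<1 .$$

For large $n$ the moduli of these numbers lie in a discrete subgroup of $(0,\infty)$, and they converge to $|c_1|$. Hence $2\operatorname{Re}(\bar c_1c_2w^n)+|c_2|^2|w|^{2n}=0$ for large $n$. This contradicts the linear independence of distinct exponential sequences, since $|w|^2\notin\{w,\bar w\}$. Thus $1$ is not an eigenvalue of $P_s$, and b) follows.

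c) Perturbation theory gives a holomorphic simple eigenvalue $\lambda(s)$ for $s$ near $\alpha$. For real $s$ it has a positive eigenfunction. This implies $\lambda(s)=\kappa(s)$ and the lower bound for $P^n_s1$. Since $\log\kappa$ is convex and negative on $(0,\alpha)$, we have $\kappa'(\alpha)>0$. The form of the pole follows. $\square$

### 3.2 *The intensity of clusters*

We define

$$H_k=\Big(\sum_{j\le k\le i}K(j,i)^2\Big)^{1/2},\qquad H_k'=\Big(\sum_{j\le k<i}K(j,i)^2\Big)^{1/2}.$$

By Lemma 2.1 these variables have moments of all orders less than $\alpha$. A *test function* is a $C^1$ function $F$ on $[0,\infty)$ such that $F(0)=0$ and $F'$ has compact support in $(0,\infty)$. We will see in Section 4 that the sum over $k$ of $F(H_k/t)-F(H_k'/t)$ counts each cluster once.

**Proposition 3.2.** *There exists $C_*\in(0,\infty)$ such that, for every test function $F$,*

$$\lim_{t\to\infty}t^\alpha\,\mathbb E\big[F(H_0/t)-F(H_0'/t)\big]=C_*\int_0^\infty F'(u)\,u^{-\alpha}du .$$

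The proof uses two lemmas, one for the past and one for the future. We set

$$W_k=\sum_{j\le k}M_{j,k}e_1e_1^*M_{j,k}^*\ \text{ under (T)},\qquad W_k=\sum_{j\le k}|e_2^*x_j|^2p_{j,k}^2\;x_kx_k^*\ \text{ under (R)}.$$

We write $W_k=R_k^2\xi_k$ with $R_k>0$ and $\xi_k\in X$. These variables are $\mathcal F_k$-measurable, and $\mathbb ER_0^s<\infty$ for $0<s<\alpha$.

**Lemma 3.3.** *The linear form $\varphi\mapsto\mathbb E[R_0^s\varphi(\xi_0)]$ on $\mathcal H$, defined for $0<\operatorname{Re}s<\alpha$, extends meromorphically to a neighbourhood of the line $\operatorname{Re}s=\alpha$. Its only pole on this line is $\alpha$, with polar part $C_0\pi(\varphi)/(\alpha-s)$ and $C_0>0$.*

**Proof.** Let $W_0^-$ be the sum defining $W_0$, without the term $j=0$. In both cases $W_0-W_0^-$ is non-negative with trace at most $1$, and

$$W_0^-=R_{-1}^2\,\rho(M_0,\xi_{-1})^{2\iota}\;M_0\cdot\xi_{-1}. \tag{3.4}$$

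We put $\varphi^{[s]}(W)=(\operatorname{tr}W)^{s/2}\varphi(W/\operatorname{tr}W)$ and

$$m_s(\varphi)=\mathbb E\big[\varphi^{[s]}(W_0)-\varphi^{[s]}(W_0^-)\big].$$

If $R_0\ge2$, the normalizations of $W_0$ and $W_0^-$ are at distance at most $CR_0^{-2}$. Hence the integrand is bounded by $C_s\|\varphi\|(1+R_0)^{\operatorname{Re}s-2\eta}$, locally uniformly in $s$. So $m_s$ is holomorphic for $0<\operatorname{Re}s<\alpha+2\eta$.

For $\operatorname{Re}s<\alpha$, stationarity and (3.4) give $m_s(\varphi)=\mathbb E[R_0^s\,(I-P_s)\varphi(\xi_0)]$. Therefore

$$\mathbb E[R_0^s\varphi(\xi_0)]=m_s\big((I-P_s)^{-1}\varphi\big)$$

whenever $I-P_s$ is invertible. Theorem 3.1 now gives the extension, with $C_0=m_\alpha(h)/\kappa'(\alpha)$. The choice $\varphi=1$ shows that $C_0\ge0$.

Suppose $C_0=0$. Then $s\mapsto\mathbb ER_0^s$ is holomorphic at $\alpha$. By Landau's theorem, the Mellin transform of a positive measure is singular at its abscissa of convergence. Hence $\mathbb ER_0^s<\infty$ for some $s>\alpha$, which we may take close to $\alpha$.

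However, $R_0\ge c\,\rho(M_{-n,0},\xi_{-n})^\iota$ for all $n\ge1$. Under (T) this follows by keeping the terms $j=-n$ and $j=-n-1$, since $e_1$ and $M_{-n}e_1$ form a bounded basis of determinant one. Under (R) it follows from $R_0^2=\sum_{j\le0}|u_j^-|^2/|U_0^-|^2$. Theorem 3.1 c) then gives $\mathbb ER_0^s\ge c\,\kappa(s)^n\to\infty$, a contradiction. $\square$

For $i\ge0$ and $\xi\in X$ we define

$$c_i(\xi)=(e_2^*S_i\xi S_i^*e_2)^{1/2}\ \text{ under (T)},\qquad c_i(xx^*)=\frac{|y_ie_1|}{|y_iS_ix|}\ \text{ under (R)}.$$

We set $B^2=\sum_{i\ge0}c_i^2$ and $B'^2=\sum_{i\ge1}c_i^2$. These random functions are independent of $\mathcal F_0$, and

$$H_0=R_0B(\xi_0),\qquad H_0'=R_0B'(\xi_0). \tag{3.5}$$

**Lemma 3.4.** *Let $\Phi_s(\xi)=\mathbb E[B(\xi)^s-B'(\xi)^s]$. If $\eta$ is small, the map $s\mapsto\Phi_s\in\mathcal H$ is holomorphic near the line $\operatorname{Re}s=\alpha$. Moreover $\pi(\Phi_\alpha)>0$.*

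**Proof.** Let $\sigma=\operatorname{Re}s$ be close to $\alpha$. We write $\Psi=B^s-B'^s$ and $\eta_0=\min(1,\alpha/4)$. For $0\le w'\le w$ we have $|w^{s/2}-w'^{s/2}|\le C_sw^{\sigma/2-\eta_0}(w-w')^{\eta_0}$. Hence

$$|\Psi|\le C_sB^{\sigma-2\eta_0}c_0^{2\eta_0}. \tag{3.6}$$

Under (T), the functions $B^2$ and $B'^2$ are linear in $\xi$, and $c_0\le1$. The variable $B_*=\sup_XB$ has moments of all orders less than $\alpha$. The increment $|\Psi(\xi)-\Psi(\xi')|$ is bounded both by $C_sB_*^{\sigma-2\eta_0}$ and by $C_sB_*^\sigma d(\xi,\xi')^{\eta_0}$. It is therefore bounded by their geometric mean $C_sB_*^{\sigma-\eta_0}d(\xi,\xi')^{\eta_0/2}$. This is integrable for $\sigma<\alpha+\eta_0$, and we take $\eta\le\eta_0/2$.

Under (R), write $a(x)=|y_0x|^{-1}$. Since $y_iS_i$ is proportional to $y_0$, the function $\Psi(x)$ is a random multiple of $a(x)^s$. Also $c_0\le a$. If $a(x)\ge a(x')$, then (3.6) gives

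$$|\Psi(x)-\Psi(x')|\le C_s|\Psi(x)|\,a(x)^\eta d(x,x')^\eta\le C_sB(x)^{\sigma-2\eta_0}a(x)^{2\eta_0+\eta}d(x,x')^\eta .$$

Uniformly in $x\in X$, the variable $B(x)$ has moments of all orders less than $\alpha$, by the proof of Lemma 2.1, and $a(x)$ has a moment of order $\alpha_1$. Hölder's inequality applies if

$$\frac{\sigma-2\eta_0}{\alpha}+\frac{2\eta_0+\eta}{\alpha_1}<1,$$

which is true for $\eta$ small and $\sigma$ close to $\alpha$.

In both cases $\Phi_s$ is locally bounded in $\mathcal H$ and pointwise holomorphic. By Cauchy's formula it is holomorphic in $\mathcal H$.

Finally $\Phi_\alpha\geq0$, and $\Phi_\alpha(\xi)>0$ unless $c_0(\xi)=0$ almost surely. This happens only under (T), at the single point $e_1e_1^*$. Hence $\pi(\Phi_\alpha)>0$. $\square$

**Proof of Proposition 3.2.** Let $J(u)=\mathbb P\{H_0'\le u<H_0\}$. By (3.5), for $\operatorname{Re}s$ less than $\alpha$ and close to it,

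$$\int_0^\infty u^{s-1}J(u)\,du=s^{-1}\,\mathbb E[H_0^s-H_0'^s]=s^{-1}\,\mathbb E[R_0^s\Phi_s(\xi_0)].$$

By the two lemmas, this function extends across the line $\operatorname{Re}s=\alpha$, except for the pole $C_*/(\alpha-s)$, where

$$C_*=\frac{m_\alpha(h)\,\pi(\Phi_\alpha)}{\alpha\,\kappa'(\alpha)}>0. \tag{3.7}$$

We recall the Wiener–Ikehara theorem (see [19]). If $V$ is non-decreasing, $\int_1^\infty u^{-w}dV(u)$ converges for $\operatorname{Re}w>1$, and its difference with $C_*/(w-1)$ extends continuously to $\operatorname{Re}w\ge1$, then $V(u)\sim C_*u$.

We apply it to $dV(u)=u^\alpha J(u)du$, with $w=\alpha+1-s$. It follows that the measures $(tu)^\alpha J(tu)du$ converge vaguely to $C_*du$. Since

$$\mathbb E[F(H_0/t)-F(H_0'/t)]=\int_0^\infty F'(u)J(tu)\,du,$$

the proposition follows. $\square$

## 4 Asymptotics of the small singular values

### 4.1 *Statements of results*

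Under (T) or (R), the constant $C_*>0$ is given by (3.7). Under (S), it is given by (5.1) below. It is then finite and non-negative, and it is positive if $b>0$ and $f>0$ almost everywhere on some interval contained in $(z-2\beta,z+2\beta)$.

**Theorem 4.1.** *Assume (T), (R) or (S). Let $i_0=2$ under (T), and $i_0=1$ otherwise.*

*a) We have $N(E)=(C_*+o(1))E^{\alpha_*}$ as $E\to0$.*

*b) The point process $\{n^{1/\alpha_*}\sigma_i:\ i\ge i_0\}$ converges weakly to the Poisson process on $[0,\infty)$ with intensity $C_*\alpha_*x^{\alpha_*-1}dx$.*

*c) Under (T), the sequence $\log\sigma_1-\log|\det A_n|$ is bounded in probability, and $n^{-1}\log\sigma_1\to\gamma$ in probability.*

If (R) and (S) both hold, the constant of (S) vanishes and (R) gives the finer statement. Together with Proposition 6.1, the theorem gives the law of the gap of the Kitaev chain.

**Corollary 4.2.** *Let $z$ be real and $x>0$.*

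*a) If $\gamma<0$ and $\alpha<\infty$, then for every $\mu$ we have $\mathbb P\{n^{1/\alpha}\sigma_2>x\}\to\exp(-C_*x^\alpha)$.*

*b) If $\gamma>0$ and $\alpha<\alpha_0$, with $\alpha_0$ as in Proposition 6.1, then for every $\mu$ the same limit holds for $\sigma_1$.*

*c) If $\gamma>0$, $\mu$ has a bounded density and $\alpha\neq1$, then $\mathbb P\{n^{1/\alpha_*}\sigma_1>x\}\to\exp(-C_*x^{\alpha_*})$ with $\alpha_*=\min(\alpha,1)$.*

For the Hatano–Nelson model we get Fréchet's law.

**Corollary 4.3.** *Let $b>0$, and let $z\notin\operatorname{supp}\mu+[-2\beta,2\beta]$, for instance $z\notin\mathbb R$. If $\gamma>0$ and $\alpha<\infty$, then for every $\mu$ and $x>0$*

$$\lim_{n\to\infty}\mathbb P\{n^{-1/\alpha}\|A_n^{-1}\|\le x\}=\exp(-C_*x^{-\alpha}).$$

The proof of the theorem has three steps. We study one block of $G$, we make the blocks independent, and we restore the boundary conditions. For an interval $I$, we denote by $G^I$ the restriction of $G$ to $I\times I$, and we write $G_n=G^{[1,n]}$.

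### 4.2 *The singular values of one block*

**Proposition 4.4.** *Assume (T), (R) or (S). Let $\varepsilon>0$ be small enough, $r=\lfloor t^\varepsilon\rfloor$ and $I=[1,r]$. Then for every $u>0$, as $t\to\infty$,*

$$\mathbb P\{\tau_1(G^I)>ut\}=(C_*u^{-\alpha_*}+o(1))\,r\,t^{-\alpha_*},\qquad \mathbb P\{\tau_2(G^I)>ut\}=o(t^{-\alpha_*}).$$

The indicator of $(u,\infty)$ can be approximated from both sides by test functions. Hence the first formula follows from

$$\mathbb EF(\tau_1(G^I)/t)=r\,t^{-\alpha_*}\Big(C_*\int_0^\infty F'(u)u^{-\alpha_*}du+o(1)\Big). \tag{4.1}$$

The case (S) is treated in Section 5.

**Proof under (T) or (R).** Let $\delta$ be as in Proposition 2.2. We take $\varepsilon<\delta/(5+\alpha)$ and a positive $s\in(\alpha-\varepsilon,\alpha)$. An interval $[j,k]\subset I$ is called *heavy* if $K(j,k)>t^{1-\delta}$.

Let $\Omega_t$ be the event that the non-principal entries of $G^I$ are at most $t^{1-\delta}$ in modulus, and that there are no heavy intervals $[j,k]$, $[j',k']$ with $k\le j'$. Then $\mathbb P(\Omega_t^c)\le Cr^4t^{-\alpha-\delta}$.

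We work on $\Omega_t$, and we denote by $\Xi^2$ the sum of $K(j,k)^2$ over the heavy intervals. We claim that

$$\tau_2(G^I)\le Cr^2t^{1-\delta},\qquad|\tau_1(G^I)-\Xi|\le Cr^2t^{1-\delta}. \tag{4.2}$$

This is clear if there is no heavy interval. Otherwise the heavy intervals intersect pairwise, so they have a common point $m$. Let $Q$ be obtained from $G^I$ by keeping only the principal entries with $j\le m\le k$. Then $\|G^I-Q\|\le rt^{1-\delta}$, and the Hilbert–Schmidt norm of $Q$ differs from $\Xi$ by at most $rt^{1-\delta}$.

Under (R), the matrix $Q$ has rank one by (2.2), and (4.2) follows. Under (T) it has rank at most two. For $j<j'\le m\le k<k'$, its $2\times2$ submatrix with rows $k,k'$ and columns $j,j'$ is

$$\begin{pmatrix}e_2^*\\ e_2^*M_{k,k'}\end{pmatrix}M_{j',k}\begin{pmatrix}M_{j,j'}e_1&e_1\end{pmatrix}.$$

Its determinant has modulus $|b|^{k-j'}K(j,j')K(k,k')$. On $\Omega_t$ one of the last two factors is at most $t^{1-\delta}$. The other is at most $\tau_1(Q)$, because the largest entry of $G^I$ belongs to $Q$. By the Cauchy–Binet formula, $\tau_1(Q)\tau_2(Q)\le r^2t^{1-\delta}\tau_1(Q)$. This proves (4.2), and hence the assertion on $\tau_2$.

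We now count the cluster. Let $H_k^I$ and $H_k'^I$ be defined as $H_k$ and $H_k'$, using only the intervals contained in $I$. Let $\widetilde H_k$ and $\widetilde H_k'$ be defined using only the heavy ones. All heavy intervals contain $m$. Therefore $\widetilde H_k'=\widetilde H_k$ for $k<m$, and $\widetilde H_k'=\widetilde H_{k+1}$ for $m\le k<r$. Also $\widetilde H_m=\Xi$ and $\widetilde H_r'=0$. Hence

$$\sum_{k\in I}\big[F(\widetilde H_k/t)-F(\widetilde H'_k/t)\big]=F(\Xi/t),$$

an identity which is trivially true if no interval is heavy. The other intervals change each $\widetilde H_k$ and $\widetilde H'_k$ by at most $rt^{1-\delta}$. Using (4.2) we obtain, on $\Omega_t$,

$$\Big|F(\tau_1(G^I)/t)-\sum_{k\in I}\big[F(H^I_k/t)-F(H_k'^I/t)\big]\Big|\le Cr^2t^{-\delta}.$$

The left side is always at most $Cr$. It vanishes unless some entry of $G^I$ exceeds $ct/r$, an event of probability at most $Cr^{2+s}t^{-s}$. So its expectation is at most

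$$Cr^{4+\alpha}t^{-\delta-s}+Cr^5t^{-\alpha-\delta}=o(t^{-\alpha}).$$

It remains to remove the restriction to $I$. Let $\Delta(k)$ be the distance from $k$ to the complement of $I$. Lemma 2.1 gives $\mathbb E(H_k-H_k^I)^s\le C\theta^{\Delta(k)}$. The function $F$ is bounded, Lipschitz, and zero near the origin. Hence, with $s_0=\min(s,1)$,

$$|F(H_k/t)-F(H_k^I/t)|\le Ct^{-s}(H_k-H^I_k)^{s_0}H_k^{s-s_0}.$$

By Hölder's inequality, the expectation is at most $Ct^{-s}\theta^{\Delta(k)}$. The same holds for $H_k'$. The sum of these errors over $k$ is $O(t^{-s})=o(rt^{-\alpha})$. Now stationarity and Proposition 3.2 give (4.1). $\square$

### 4.3 *Independent blocks and boundary conditions*

We divide $[1,n]$ into $\lfloor n/r\rfloor$ consecutive blocks of length $r$ and a remainder. For each block $I$ we keep the variables $v_k$, $k\in I$, and we replace all the others by new independent copies. Let $\widetilde G^I$ be the restriction to $I\times I$ of the resulting Green kernel. The matrices $\widetilde G^I$ are independent, and they have the law of $G^{[1,r]}$. Let $\widetilde G_n$ be their direct sum, extended by zero on the remainder.

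**Lemma 4.5.** *For $0<s<\alpha_*$ we have $\mathbb E\sum_i\tau_i(G_n-\widetilde G_n)^s\le C(n/r+r)$.*

**Proof.** Let $\mathcal E=G_n-\widetilde G_n$. Let $\Delta(j)$ be the distance from $j$ to the complement of its block, with $\Delta(j)=0$ on the remainder. We claim that

$$\mathbb E|\mathcal E(j,k)|^s\le C\theta^{\Delta(j)+|j-k|}.$$

If $j$ and $k$ do not lie in a common block, then $|j-k|\ge\Delta(j)$, and this is Lemma 2.1.

Suppose $j,k\in I$, and let $\widetilde v$ and $\widetilde G$ be the potential and the kernel attached to $I$. We have

$$\mathcal E(j,k)=\sum_{i\notin I}G(j,i)(\widetilde v_i-v_i)\widetilde G(i,k).$$

Indeed $GA=I$ and $\widetilde A\widetilde G=I$, and all sums converge absolutely by Lemma 2.1. For small $s_0>0$, the Cauchy–Schwarz inequality then gives $\mathbb E|\mathcal E(j,k)|^{s_0}\le C\theta^{\Delta(j)}$. For $s<s'<\alpha_*$, Lemma 2.1 gives $\mathbb E|\mathcal E(j,k)|^{s'}\le C\theta^{|j-k|}$. The claim follows by interpolation.

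Write $\|\cdot\|_s^s=\sum_i\tau_i(\cdot)^s$, and let $\mathcal E_\ell$ be the $\ell$-th diagonal of $\mathcal E$. The non-zero singular values of $\mathcal E_\ell$ are the moduli of its entries. Hence $\mathbb E\|\mathcal E_\ell\|_s^s\le C\theta^{|\ell|}(n/r+r)$. We sum over $\ell$, using that $\|\cdot\|_s$ is a norm for $s\ge1$ and that $\|\cdot\|_s^s$ is subadditive for $s\le1$ (see [21]). $\square$

**Lemma 4.6.** *With probability tending to one, $A_n$ is invertible and $A_n^{-1}-G_n$ has rank at most two. The sequence*

$$\max_{i_0\le i\le n}\big|\sigma_i^{-1}-\tau_{i-i_0+1}(G_n)\big|$$

*is bounded in probability. Under (T), assertion c) of Theorem 4.1 holds.*

**Proof.** By Lemma 2.1, the rows and columns of $G$ have almost surely finite $\ell^2$ norms, and these norms are stationary.

Assume $\gamma>0$, and let $\partial=\{0,n+1\}$. The diagonal entries of the $2\times2$ matrix $G(\partial,\partial)$ have the law of $G(0,0)$, which is almost surely non-zero. Its other entries tend to zero in probability. So with probability tending to one it is invertible, and its inverse is bounded in probability. Then, on $[1,n]$,

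$$A_n^{-1}=G_n-G(\cdot,\partial)\,G(\partial,\partial)^{-1}G(\partial,\cdot).$$

Indeed, the $k$-th column of the right side extends to a sequence which vanishes on $\partial$ and solves $Au=\delta_k$ on $[1,n]$. The correction has norm bounded in probability, and Weyl's inequality gives the result.

Assume (T). We have $G(n+1,0)=e_1^*S_ne_1=\pm\det A_n$, and $n^{-1}\log|G(n+1,0)|\to\gamma$ in probability. Let $\phi=G(\cdot,0)$ and $\chi^*=G(n+1,\cdot)$, both restricted to $[1,n]$. The same verification gives

$$A_n^{-1}=G_n-\frac{\phi\chi^*}{G(n+1,0)}.$$

The norms of $\phi$ and $\chi$ are at least $1$ and are bounded in probability. By Lemma 2.1, the norms of $\phi^*G_n$ and $G_n\chi$ are also bounded in probability.

Let $G^\circ=(I-\Pi_\phi)G_n(I-\Pi_\chi)$, where $\Pi_\phi$ and $\Pi_\chi$ are the orthogonal projections on $\phi$ and $\chi$. Then $\|G_n-G^\circ\|$ is bounded in probability. The singular values of $G^\circ-\phi\chi^*/G(n+1,0)$ are those of $G^\circ$, with one zero replaced by $|\phi|\,|\chi|/|\det A_n|$. This number is exponentially large, while $\|G_n\|$ is polynomially bounded in probability by Lemma 2.1. Weyl's inequality gives all the assertions. $\square$

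**Proof of Theorem 4.1.** Assertion c) has just been proved. We take $\varepsilon<\alpha_*/2$ as in Proposition 4.4, $r=\lfloor t^\varepsilon\rfloor$ and $s\in(\alpha_*-\varepsilon,\alpha_*)$. Let $\mathcal N(Q,x)$ be the number of singular values of $Q$ larger than $x$. For fixed $u>0$, Lemma 4.5 gives

$$\mathbb E\,\mathcal N(G_n-\widetilde G_n,ut)\le Cu^{-s}n\,t^{-\varepsilon-s}=o(n\,t^{-\alpha_*})\qquad(t\to\infty), \tag{4.3}$$

uniformly in $n\ge t^{\alpha_*}$.

For b), we take $t=n^{1/\alpha_*}$. By Proposition 4.4, with probability tending to one, no block of $\widetilde G_n$ has two singular values larger than $ut$. The blocks are independent. Hence the singular values of $\widetilde G_n/t$ converge to the Poisson process on $(0,\infty]$ which has mean $C_*u^{-\alpha_*}$ on $(u,\infty]$.

By (4.3), $\|G_n-\widetilde G_n\|/t\to0$ in probability. By Lemma 4.6, the points $(t\sigma_i)^{-1}$, $i\ge i_0$, therefore have the same limit. The map $u\mapsto1/u$ gives b).

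For a), we note that a block has at most $r$ singular values. So Proposition 4.4 gives

$$\mathbb E\,\mathcal N(G^{[1,r]},ut)=(C_*u^{-\alpha_*}+o(1))\,r\,t^{-\alpha_*}.$$

For $0<u<1$, Weyl's inequalities give

$$\mathcal N(\widetilde G_n,(1+u)t)-\mathcal N(G_n-\widetilde G_n,ut)\le\mathcal N(G_n,t)\le\mathcal N(\widetilde G_n,(1-u)t)+\mathcal N(G_n-\widetilde G_n,ut).$$

If $N$ is continuous at $1/t$, the rank bound of Lemma 4.6 shows that $n^{-1}\mathbb E\,\mathcal N(G_n,t)\to N(1/t)$. We take expectations and use (4.3). Then we let successively $n\to\infty$, $t\to\infty$ and $u\to0$. This proves a) along the continuity points of $N$, and monotonicity gives it in general. $\square$

## 5 Saturation of the exponent

In this section we assume (S) and we prove Proposition 4.4. The large entries of $G$ now come from the factor $a_k$ in (2.3), rather than from $p_{j,k}$.

### 5.1 *Removing one site*

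For $m\in\mathbb Z$ we set

$$u^m_j=\frac{G(j,m)}{G(m,m)},\qquad w_k^m=\frac{G(m,k)}{G(m,m)}=b^{m-k}u^m_k,\qquad G^{(m)}(j,k)=G(j,k)-G(m,m)\,u_j^mw_k^m .$$

By (2.2), $u^m_j=u_j^-/u_m^-$ for $j\le m$, and $u^m_j=u_j^+/u^+_m$ for $j\ge m$. The kernel $G^{(m)}$ vanishes unless $j$ and $k$ are on the same side of $m$. On each side it is given by (2.2), with one of the two solutions replaced by the solution vanishing at $m$. Hence $u^m$, $w^m$ and $G^{(m)}$ do not depend on $v_m$. Moreover

$$G(m,m)=(v_m-\zeta_m)^{-1},\qquad\zeta_m=z-u^m_{m+1}-b\,u^m_{m-1}.$$

Given the other variables, $1/u^m_{m-1}$ is a translate of $q_{m-1}$, and $b/u^m_{m+1}$ is a translate of $q_{m+1}$. So $\zeta_m$ has an absolutely continuous law, and it has moments of all orders less than one. Lemma 2.1 and Hölder's inequality then give $\mathbb E|G^{(m)}(j,k)|^{1/4}\le C$.

For an interval $I$ containing $m$, with $|\cdot|_I$ the norm of $\ell^2(I)$, we define

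$$\Lambda_m^I=|u^m|_I\,|w^m|_I,\qquad\omega_m^I=\Big(\sum_{i\in I}|u_i^mw_i^m|\Big)^{-1}\le1 .$$

The constant of Theorem 4.1 is

$$C_*=2\,\mathbb E\big[f(\zeta_0)\,\omega_0^{\mathbb Z}\Lambda_0^{\mathbb Z}\big]. \tag{5.1}$$

Suppose that $b>0$ and that $f>0$ almost everywhere on an interval contained in $(z-2\beta,z+2\beta)$. Then an element of $\Gamma$ acts on the real projective line as an irrational rotation, so $\nu$ has full support. Hence $\zeta_0$ has full support, and $C_*>0$. Finiteness is given by the next lemma.

**Lemma 5.1.** *The variable $\sup_{I\ni0}\omega_0^I\Lambda_0^I$ is integrable.*

**Proof.** Let $\psi_i=|u_i^0w_i^0|^{1/2}$. Then $|u_i^0|=\beta^i\psi_i$, $|w_i^0|=\beta^{-i}\psi_i$ and $\omega_0^I=|\psi|_I^{-2}$. For $i\ge0$ we have $|u_i^0|\le\psi_i$. For $i\in I$ with $i<0$ we have

$$|u_i^0|\le p_{i,-1}\big(1+|u^0_{-1}|^2\big)^{1/2}\le\beta^{-1}p_{i,-1}|\psi|_I .$$

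Hence $|u^0|_I\le CL^-|\psi|_I$, where $L^-=\sum_{i<0}p_{i,-1}\geq 1$. This variable is $\mathcal F_{-1}$-measurable, and it is integrable since $\kappa(1)<1$.

The reflection $k\mapsto-k$ exchanges $A$ with its transpose, and $u^0$ with $w^0$. So $|w^0|_I\le CL^+|\psi|_I$, where $L^+$ depends only on $(v_k)_{k>0}$ and has the law of $L^-$. The supremum is thus at most $CL^-L^+$, which is integrable by independence. $\square$

### 5.2 *Proof of Proposition 4.4 under (S)*

Fix $s'\in(1,\min(\alpha,2))$ and $\delta=(s'-1)/200$. We take $\varepsilon<\delta/3$. Let $\Omega_t$ be the event on which the two following properties hold.

1. If $m\in I$ and $|G(m,m)|>t^{0.9}$, then $|G^{(m)}(j,k)|\le t^{1/2}$ for all $j,k\in I$.
2. If $j\le k$ are in $I$ and $p_{j,k}a_k>t^{1-\delta}$, then $p_{j,k}\le t^{0.01}$.

Integrating first over $v_m$, we see that property 1 fails with probability at most $Cr^3t^{-0.9-1/8}$. By (2.1), property 2 fails for a given pair with probability at most

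$$Ct^{-1+\delta}\,\mathbb E\big[p_{j,k};\,p_{j,k}>t^{0.01}\big]\le Ct^{-1-\delta}.$$

Here we used $\mathbb Ep_{j,k}^{s'}\le C$. Hence $\mathbb P(\Omega_t^c)=o(t^{-1})$.

Suppose that $\Omega_t$ holds and that some entry of $G^I$ exceeds $t^{1-\delta}$. Then a principal entry does, so $a_k>t^{0.98}$ for some $k\in I$. The ratio $a_k/a_{k-1}$ is bounded above and below. So there exists $l$ with $l,l+1\in I$ and $a_l\ge ct^{0.98}$. By (2.2),

$$|G(l,l)|=|e_2^*x_l|\,|y_le_1|\,a_l,\qquad|G(l+1,l+1)|=|b|^{-1}|e_1^*x_l|\,|y_le_2|\,a_l .$$

Since $y_lx_l$ is small, one of these numbers is at least $a_l/3$. For large $t$, there is thus some $m\in I$ with $|G(m,m)|>t^{0.95}$. By property 1, $G^I$ is then within $rt^{1/2}$ of a matrix of rank one. It follows that $\tau_2(G^I)\le rt^{1-\delta}$ on all of $\Omega_t$, which proves the assertion on $\tau_2$.

To prove (4.1), let $I'$ be the set of $m\in I$ with $|G(m,m)|>t^{0.9}$, and let

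$$Y=\sum_{m\in I}Y_m,\qquad Y_m=1_{\{m\in I'\}}\,\omega_m^I\,F\big(|G(m,m)|\Lambda_m^I/t\big).$$

On $\Omega_t$, property 1 gives for $m\in I'$

$$|G(m,m)|\,\Lambda_m^I=\tau_1(G^I)+O(rt^{1/2}),\qquad\frac{|G(m,m)|}{\omega_m^I}=\sum_{i\in I}|G(i,i)|+O(rt^{1/2}).$$

On this event, both $Y$ and $F(\tau_1(G^I)/t)$ vanish unless $\tau_1(G^I)\ge ct$. In that case some entry exceeds $t^{1-\delta}$, so $\sum_{i\in I}|G(i,i)|>t^{0.95}$. The second relation then gives $\sum_{m\in I'}\omega_m^I=1+O(rt^{-0.05})$. Therefore

$$\mathbb E\big|Y-F(\tau_1(G^I)/t)\big|\le Crt^{-0.05}\,\mathbb P\{\tau_1(G^I)\ge ct\}+Cr\,\mathbb P(\Omega_t^c)=o(r/t).$$

In the last step we used the bound $\mathbb P\{\tau_1(G^I)\ge ct\}\le Cr^3t^{-0.99}$, which follows from Lemma 2.1.

We compute $\mathbb EY_m$ by integrating first over $v_m$, with the substitution $v_m=\zeta_m+x\Lambda_m^I/t$:

$$t\,\mathbb EY_m=\mathbb E\Big[\omega_m^I\Lambda_m^I\int_{\mathbb R}f\big(\zeta_m+x\Lambda_m^I/t\big)\,F(1/|x|)\,1_{\{|x|\Lambda_m^I<t^{0.1}\}}\,dx\Big].$$

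The function $F(1/|x|)$ is bounded and has compact support. By Lemma 5.1, the expression is bounded uniformly in $m$ and $t$.

We translate $m$ to the origin, and we let both $t$ and the distance from $m$ to the complement of $I$ tend to infinity. Almost surely, $\Lambda_0^{\mathbb Z}$ is finite and $\zeta_0$ is a Lebesgue point of $f$. Dominated convergence gives

$$t\,\mathbb EY_m\longrightarrow\frac{C_*}{2}\int_{\mathbb R}F(1/|x|)\,dx=C_*\int_0^\infty F'(u)u^{-1}du .$$

Averaging over $m\in I$, we obtain (4.1). $\square$

## 6 Appendix: validity of condition (R)

Up to a fixed diagonal conjugation, we have $M_k=\beta T_k$, where

$$T_k=\begin{pmatrix}q_k/\beta&-\operatorname{sgn}b\\1&0\end{pmatrix}.$$

Let $\gamma_T>0$ be the Lyapunov exponent of these matrices, and let $\kappa_T$ be defined from their negative moments as in Section 1. For $\gamma>0$ we have $\gamma=\gamma_T+\log\beta$ and $\kappa(s)=\beta^{-s}\kappa_T(s)$. The first inequality in (R) says exactly that $\kappa_T(\alpha_1)<\kappa_T(\alpha)$.

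**Proposition 6.1.** *Assume $\gamma>0$ and $\alpha<\infty$. Condition (R) holds in each of the following cases.*

*a) $b>0$ and $z\notin\operatorname{supp}\mu+[-2\beta,2\beta]$.*

*b) $z$ is real and $\alpha<\alpha_0$, where $\alpha_0>0$ depends only on the law of $T_1$.*

*c) $z$ is real, $\mu$ has a bounded density, and $\alpha<1$.*

Case b) covers a neighbourhood of the transition. Indeed, by Le Page's theorem ([3], Chapter V), we have $\log\kappa_T(s)=-\gamma_Ts+\varsigma^2s^2/2+O(s^3)$ with $\varsigma>0$. If the law of $T_1$ is fixed and $\beta$ decreases to $e^{-\gamma_T}$, then $\alpha\sim2\gamma/\varsigma^2\to0$.

We need the following lemma.

**Lemma 6.2.** *Assume that $z$ is real and that $\mu$ has a bounded density. Then $\mathbb P\{|yM_2M_1x|<h\}\le Ch$ for all $h>0$, all real unit vectors $x$ and all real unit row vectors $y$. In particular (2.1) holds.*

**Proof.** Write $x=(x',x'')^T$ and $y=(y',y'')$. Then

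$$\Theta:=yM_2M_1x=X_1X_2-bx'y',\qquad X_1=q_1x'-bx'',\quad X_2=q_2y'+y''.$$

The partial derivatives of $\Theta$ in $q_1$ and $q_2$ are $x'X_2$ and $y'X_1$.

Suppose that they vanish together with $\Theta$. Then $b(x'y')^2=0$, so $x'y'=0$ and $X_1X_2=0$. If $x'=0$, then $X_1\ne0$, hence $y'=0$, hence $X_2\ne0$, a contradiction. The case $y'=0$ is symmetric.

By compactness there exists $c>0$ such that $|\Theta|<c$ implies that one partial derivative has modulus at least $c$. Since $\Theta$ is affine in each variable, integration over the corresponding variable gives the bound. Finally $|y_0x|\ge c|y_2M_2M_1x|$, and $y_2$ is independent of $(M_1,M_2)$. This gives (2.1). $\square$

**Proof of Proposition 6.1.** a) The $T_k$ are the transfer matrices, at the energy $z/\beta$, of the self-adjoint Anderson operator with potential $v_k/\beta$. This energy is outside the almost sure spectrum. By Johnson's theorem [16], the cocycle over the full shift $(\operatorname{supp}\mu)^{\mathbb Z}$ is then uniformly hyperbolic.

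The support of $\nu$ is the set of unstable directions, and any past can be joined to any future. Hence, for $x$ in this support, $|y_0x|\ge c$ and $|S_nx|\ge c\beta^ne^{cn}$. Condition (R) follows for every $\alpha_1>\alpha$.

b) The convex function $\log\kappa_T$ vanishes at zero and takes negative values. So it is strictly decreasing on some interval $[0,\alpha_0]$. By Guivarc'h's regularity theorem ([3], Chapter VI), $\sup_x\mathbb E|y_0x|^{-s}$ is finite for small $s>0$. We decrease $\alpha_0$ accordingly, and we take $\alpha_1=\alpha_0$.

c) By (2.1), it suffices to show that $\kappa_T$ is strictly decreasing on $(0,1)$. Let $0<s<1$, and consider the operator

$$\mathcal L_s\varphi(x)=\mathbb E\big[|T_1x|^{-s}\varphi(T_1\cdot x)\big]$$

on the continuous functions of the real projective line. We apply Lemma 6.2, which also holds for $T_2T_1$, to the top right singular direction of $T_n\cdots T_3$. This gives, for all $x$,

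$$\mathbb E\|T_n\cdots T_1\|^{-s}\le\mathcal L_s^n1(x)\le C_s\,\mathbb E\|T_n\cdots T_1\|^{-s}. \tag{6.1}$$

Hence $\kappa_T(s)$ is the spectral radius of $\mathcal L_s$. It is non-increasing in $s$, because the norms are at least one.

Next we show that $\mathcal L_s^2$ is compact. The matrix $T_1$ sends the line $(1:\tau)$ to the line $(q_1/\beta-\tau\operatorname{sgn}b:1)$. Translations act continuously on $L^1(\mathbb R)$. So the functions $\mathcal L_s\varphi$, $|\varphi|_\infty\le1$, are bounded, and they are equicontinuous away from the line $(0:1)$. The probability that $T_1\cdot x$ lies within $h$ of this line is $O(h)$, uniformly in $x$. Compactness now follows from Ascoli's theorem.

As in Theorem 3.1, the leading Laurent coefficient of $(\lambda-\mathcal L_s)^{-1}1$ at $\lambda=\kappa_T(s)$ is a non-negative eigenfunction $h_s$. It is positive by (6.1).

Let $\varphi$ be a real eigenfunction for the same eigenvalue. The sets where $\varphi/h_s$ is maximal and minimal are closed and invariant. Both therefore contain the attracting line of a fixed proximal element, so $\varphi/h_s$ is constant. Positivity of $h_s$ also excludes a Jordan block.

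Thus $\kappa_T(s)$ is a simple isolated eigenvalue with a positive eigenfunction. By perturbation theory, $\kappa_T$ is analytic on $(0,1)$. It is non-increasing and not constant, hence strictly decreasing. $\square$
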